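# Invariant Subspaces of Nilpotent Operators. Short Proofs of Sparsity and Density in the Triangle $\mathbb T(n)$.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ringel and Schmidmeier attach a point of a triangle $\mathbb T(n)$ to every indecomposable pair $(U,V)$, where $V$ is a vector space with an operator $T$ such that $T^n=0$, and $U$ is an invariant subspace. They prove that only pickets on the boundary have boundary distance less than 1, and that every rational point with boundary distance at least 2 carries infinitely many indecomposables. We prove both assertions by elementary linear algebra. The first follows from an induction on $\dim U$, the second from one explicit family. We also shorten the proofs of two further results: the description of the corner $(1,1)$, and the twelve lines which support $\mathcal S(6)$.

## 1. Introduction.

### (1.1) Basic concepts.

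Let $k$ be any field and $\Lambda=k[T]/\langle T^n\rangle$. Modules are finite-dimensional, and $|V|$ is the dimension of $V$. We write $[m]=k[T]/\langle T^m\rangle$, and $bV=|\operatorname{Ker}T|$ for the number of Jordan blocks of $V$.

The category $\mathcal S(n)$ consists of the pairs $X=(U,V)$ of a $\Lambda$-module $V$ and a submodule $U$. Its maps are the homomorphisms which respect the submodules. Put
$$u=|U|,\qquad v=|V|,\qquad w=|V/U|,\qquad b=bV,\qquad \omega=nb-v .$$
We call $X$ a *picket* if $b=1$, and a *bipicket* if it is indecomposable with $b=2$. The duality $\mathrm D(U,V)=((V/U)^*,V^*)$ exchanges $u$ and $w$ and preserves $b$.

For $X\ne0$, the *pr-vector* $(u/b,w/b)$ lies in the triangle
$$\mathbb T(n)=\{(p,r)\mid p,r\ge0,\ p+r\le n\}.$$
The *boundary distance* of $(p,r)$ is $\min(p,r,n-p-r)$. For the pr-vector of $X$, it equals $\min(u,w,\omega)/b$.

A *$\mathbb P^1$-family* is a family of pairwise non-isomorphic indecomposables with the same $(u,w,b)$, indexed by $k\cup\{\infty\}$. We call $(p,r)$ a *BTh-vector* if there is an integer $a\ge1$ such that, for every positive multiple $b$ of $a$, the category $\mathcal S(n)$ contains a $\mathbb P^1$-family with invariants $(pb,rb,b)$.

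### (1.2) The main theorem.

**Theorem 1.1** (Ringel–Schmidmeier).

(a) *If $X$ is indecomposable in $\mathcal S(n)$ and not a picket, then $u\ge b$, $w\ge b$ and $\omega\ge b$. Hence an indecomposable with boundary distance less than 1 is a picket on the boundary.*

(b) *Every rational vector in $\mathbb T(n)$ with boundary distance at least 2 is a BTh-vector.*

Part (a) comprises Theorems 1.1, 1.1′ and 1.1″ of [RS], and part (b) is Theorem 1.4 of [RS]. Our proof uses only basic facts about $\Lambda$-modules.

### (1.3) Two supplements.

The first is Theorem 1.2 of [RS].

**Theorem 1.2.** *An indecomposable object with $v\le2b$ belongs to $\mathcal S(3)$, and is a picket or a bipicket.*

For the second, let $n=6$ and put $\xi X=(u-2b,\ w-2b,\ \omega-2b)$. This integral vector has coordinate sum zero. It vanishes precisely when $X$ is *central*, that is, has pr-vector $(2,2)$. Assertions (a)–(d) below are Theorems 1.7 and 1.8 of [RS]. We derive them from one inequality for the Euclidean norm.

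**Theorem 1.3.** *Every indecomposable $X$ in $\mathcal S(6)$ satisfies $\|\xi X\|^2\le24$. Moreover:*

(a) *The numbers $|u-2b|$, $|v-4b|$, $|w-2b|$ are at most 4.*

(b) *The half-lines starting at $(2,2)$ which carry non-central indecomposables are exactly the 24 halves of the lines $p-2=\phi\,(r-2)$ with*
$$\phi\in\{0,\ \infty,\ -1,\ \ 1,\ -2,\ -\tfrac12,\ \ 2,\ \tfrac12,\ -3,\ -\tfrac13,\ -\tfrac32,\ -\tfrac23\}.$$

(c) *The boundary distances of the non-central indecomposables form an increasing sequence with limit 2.*

(d) *Each non-central vector carries finitely many indecomposables, and these numbers are unbounded. The center carries $\max(\aleph_0,|k|)$ indecomposables.*

### (1.4) Earlier work.

In [RS], Theorem 1.1(a) is proved by splitting pickets off telescope filtrations, and the bound for $\omega$ is then obtained from the square of the Auslander–Reiten translation. Theorem 1.2 requires two further kinds of filtrations. The proof of Theorem 1.1(b) combines covering theory, Kronecker subcategories, expansions and coexpansions, two separate constructions for $n=7$, and an induction on $n$ using the rotation of the triangle. None of these tools is needed for our proofs of Theorems 1.1 and 1.2.

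Several ingredients are old. Lemma 2.1 is the classical argument which embeds a finite subgroup of a $p$-group into a finite direct summand (see [K]); we only count the cyclic summands. The passage to the projective cover comes from [RS, 3.1].

Our family extends Birkhoff's family with $V=[6]\oplus[4]\oplus[2]$, see [B]. Attaching blocks $[1]$ is suggested by the examples for $n=7$ in [RS, 6.4, 6.5]. The grading we use is a splitting of the weight filtration of a nilpotent operator [D, 1.6].

For Theorem 1.3 we rely, as [RS] does, on the classification of $\mathcal S(6)$ in [RS1]. What changes is that a sum of nine squares replaces the inspection of 120 roots. Behind it is the classical model of $\mathbf E_8$ in nine coordinates [CS]. A connection between $\mathcal S(6)$ and a poset with nine elements was announced in [RS1, 0.6]. For the related classification over $\mathbb Z/p^6$, see [S].

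Theorems 1.3, 1.5 and 1.6 of [RS], which concern the Auslander–Reiten translation and its components, are neither used nor reproved here.

### (1.5) Outline.

Sections 2 and 3 prove Theorems 1.1(a) and 1.2. Section 4 proves Theorem 1.1(b). Section 5 treats $n=6$, and nothing before it depends on it.

# First part: Sparsity.

## 2. Small direct summands.

### (2.1) A direct summand containing a given submodule.

**Lemma 2.1.** *Every submodule $A$ of a module $V$ lies in a direct summand $V'$ with $bV'\le|A|$.*

*Proof.* First let $A$ be simple. Write $V=\bigoplus\Lambda x_i$ with $|\Lambda x_i|=\lambda_i$. Then $A$ is spanned by an element $\sum_{i\in I}c_iT^{\lambda_i-1}x_i$ with all $c_i\ne0$. Choose $j\in I$ with $\lambda_j$ minimal, and put $x=\sum_{i\in I}c_iT^{\lambda_i-\lambda_j}x_i$. Since $T^{\lambda_j}x=0$, we may replace $x_j$ by $x$ in the decomposition of $V$. The summand $\Lambda x$ contains $A$.

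In general we use induction on $|A|$, the case $A=0$ being trivial. A maximal submodule of $A$ lies in a summand $V_0$ with $bV_0\le|A|-1$, say $V=V_0\oplus V_1$. The projection of $A$ to $V_1$ is zero or simple, so it lies in a cyclic summand $C$ of $V_1$. Take $V'=V_0\oplus C$. ∎

### (2.2) Proof of Theorem 1.1(a).

Let $X=(U,V)$ be indecomposable with $b\ge2$. Then $U\neq0$. By Lemma 2.1, we have $V=V'\oplus V''$ with $U\subseteq V'$ and $bV'\le u$. Since $X=(U,V')\oplus(0,V'')$, it follows that $V''=0$. Thus $b\le u$. Duality gives $b\le w$.

For the third inequality, write $V=P/A$ and $U=B/A$, with $P$ free of rank $b$. Then $|A|=\omega$ and $A\subseteq TP$. There is a decomposition $B=B'\oplus B''$ with
$$A\subseteq B'\ne0,\qquad bB'\le\max(1,\omega).$$
For $A\neq0$ this is Lemma 2.1, and for $A=0$ any non-zero cyclic summand $B'$ will do.

As $\Lambda$ is self-injective, $P$ contains an injective envelope $P'$ of $B'$. We have $P'\cap B''=0$, so the projection $P'\oplus B''\to P'$ extends to $P$. Its kernel $P''$ contains $B''$, and $P=P'\oplus P''$. Hence
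$$X=(B'/A,\,P'/A)\oplus(B'',P'').$$
The first summand is non-zero, because $P'\not\subseteq TP$. So $P=P'$, and $b=bP'=bB'\le\max(1,\omega)$. As $b\ge2$, this means $b\le\omega$.

Finally, the boundary distance of a picket is an integer. If it is less than 1, it is 0. ∎

## 3. Blocks of size one.

### (3.1) A criterion.

**Lemma 3.1.** *Let $X=(U,V)$, and put $S=\operatorname{Ker}T$ and $R=TV$. The following conditions are equivalent.*

(i) *The only idempotent endomorphism $e$ of $X$ with $Te=0$ is $e=0$.*

(ii) *$U\cap S\subseteq R$ and $S\subseteq U+R$.*

*Proof.* Suppose that (ii) fails. If $x\in(U\cap S)\setminus R$, choose a linear form $f$ with $f(x)=1$ which vanishes on $R$. If $x\in S\setminus(U+R)$, choose one which vanishes on $U+R$. In both cases $y\mapsto f(y)x$ violates (i).

Conversely, assume (ii), and let $e^2=e$ and $Te=0$. Then $eR=0$ and $eV\subseteq S\subseteq U+R$. Thus $eV=eU\subseteq U\cap S\subseteq R$, and applying $e$ again gives $eV=0$. ∎

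### (3.2) Proof of Theorem 1.2.

Let $X$ be indecomposable with $v\le2b$. We show that $T^3V=0$, and may assume $TV\ne0$. Then Lemma 3.1 gives $U+S\subseteq U+R$ and $U\cap S\subseteq U\cap R$. Therefore
$$u+b=|U+S|+|U\cap S|\le|U+R|+|U\cap R|=u+v-b .$$
Since $v\le2b$, both inclusions are equalities. Consequently
$$T^2V=TR\subseteq T(U+S)=TU\subseteq U\cap R\subseteq S,$$
so $T^3V=0$. The indecomposables of $\mathcal S(3)$ are known to be nine pickets and one bipicket [RS1, Section 6]. ∎

# Second part: Density.

## 4. One family for all vectors.

**Proposition 4.1.** *Let $n\ge6$, and let $\ell,m,s$ be integers with*
$$\ell\ge1,\qquad0\le m\le\ell,\qquad0\le s\le(3n-18)\ell .$$
*If $m>0$, assume also $s\ge\ell+m$. Then $\mathcal S(n)$ contains a $\mathbb P^1$-family with*
$$b=3\ell+m,\qquad v=(3n-6)\ell+m,\qquad u=6\ell+s .$$

The space $V$ will be $[n]^\ell\oplus[n-2]^\ell\oplus[n-4]^\ell\oplus[1]^m$. The parameter $m$ adjusts the average block size, and $s$ adjusts the size of the subspace.

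### (4.1) The large blocks.

Let $K=k^\ell$ and $V'=[n]^\ell\oplus[n-2]^\ell\oplus[n-4]^\ell$. Grade $V'$ so that $T$ lowers degrees by one and the three kinds of blocks occupy the degrees
$$1,\dots,n;\qquad2,\dots,n-1;\qquad3,\dots,n-2 .$$
For $3\le d\le n-2$ we identify $V'_d$ with $K^3$, so that $T$ is the identity between these layers. The kernel of $T$ lies in degrees $\le3$, and all elements of degree $\le n-3$ lie in $TV'$.

We need one observation.

(∗) *Every endomorphism of $V'$ is the sum of a map which strictly lowers degrees and a map $f_0$ of degree zero. The map $f_0$ acts on the three kinds of blocks separately, by three endomorphisms $\psi_1,\psi_2,\psi_3$ of $K$.*

Indeed, a block $[\lambda]$ is generated in degree $(n+\lambda)/2$. In a block $[\mu]$, the elements killed by $T^\lambda$ lie in degrees at most
$$\min\bigl(\tfrac{n+\mu}2,\ \tfrac{n-\mu}2+\lambda\bigr).$$
These two numbers have average $(n+\lambda)/2$, and they coincide only for $\mu=\lambda$. This proves (∗).

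### (4.2) The subspace.

Let $N$ be a single nilpotent Jordan block on $K$. Define subspaces of $K^2$ by
$$\Gamma_c=\{(a,ca+Na)\mid a\in K\}\quad(c\in k),\qquad\Gamma_\infty=\{(Na,a)\mid a\in K\}.$$
Define subspaces of $K^3$ by
$$A=\{(a,a,a)\mid a\in K\},\qquad B_c=A\oplus(0\oplus\Gamma_c).$$
Choose a basis $g_1,\dots,g_{3\ell}$ of $K^3$ whose first $\ell$ members span $A$ and whose first $2\ell$ members span $B_c$.

We assign a degree $\delta_i$ to each $g_i$. Start with the sequence consisting of $\ell$ fours, $\ell$ threes and $\ell$ twos. Add 1 to $\delta_1$, then to $\delta_2$, and so on cyclically, stopping after $s$ additions. Each entry is raised at most $n-6$ times, and
$$n-2\ge\delta_1\ge\dots\ge\delta_\ell>\delta_{\ell+1}\ge\dots\ge\delta_{2\ell}>\delta_{2\ell+1}\ge\dots\ge\delta_{3\ell}\ge2 .$$
Define a graded submodule $U'_c$ of $V'$ by
$$(U'_c)_d=\begin{cases}V'_d& d\le2,\\ \operatorname{span}\{g_i\mid\delta_i\ge d\}&3\le d\le n-2,\\ 0&d\ge n-1.\end{cases}$$
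Its dimension is $3\ell+\sum(\delta_i-2)=6\ell+s$. It equals $A$ in degree $\delta_\ell$ and $B_c$ in degree $\delta_{2\ell}$.

Now we attach the small blocks. For $1\le j\le m$, the hypothesis $s\ge\ell+m$ gives $4\le\delta_{\ell+j}\le n-3$. Define $\sigma\colon U'_c\to[1]^m$ as follows. The copy of $g_{\ell+j}$ in degree $\delta_{\ell+j}$ goes to the $j$-th basis vector. All other copies of the $g_i$, and all elements of degree $\le2$, go to zero.

The map $\sigma$ kills $TU'_c$, so it is $\Lambda$-linear. It vanishes in degrees $\le3$, and it maps $U'_c\cap TV'$ onto $[1]^m$. Put
$$V=V'\oplus[1]^m,\qquad U_c=\{(g,\sigma g)\mid g\in U'_c\},\qquad X_c=(U_c,V).$$
This object has the required invariants.

It also satisfies condition (ii) of Lemma 3.1. If $(g,\sigma g)$ is killed by $T$, then $g$ lies in degrees $\le3$, so $\sigma g=0$ and $g\in TV'$. Further, the kernel of $T$ on $V'$ lies in $TV'$, and $[1]^m\subseteq U_c+TV'$.

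### (4.3) Proof of Proposition 4.1.

Let $f\colon X_c\to X_{c'}$ be a map, with components $f'\colon V'\to V'$ and $h\colon[1]^m\to V'$. Apply (∗) to $f'$.

Let $g\in U'_c$ be homogeneous of degree $d$. Then $f'g+h\sigma g\in U'_{c'}$. The term $h\sigma g$ is killed by $T$, so it lies in degrees $\le3$, and it is zero unless $d\ge4$. Taking components of degree $d$, we get $f_0g\in U'_{c'}$. In particular,
$$f_0A\subseteq A,\qquad f_0B_c\subseteq B_{c'} .$$
The first inclusion says that $\psi_1=\psi_2=\psi_3$; call this map $\psi$. Applied to the vectors with first coordinate zero, the second inclusion gives
$$(\psi\oplus\psi)\,\Gamma_c\subseteq\Gamma_{c'} .$$
Note that $\psi$ is the restriction of $f$ to $T^{n-1}V=K$.

*The objects are pairwise non-isomorphic.* Let $f$ be an isomorphism and $c\in k$. Then $\psi$ is invertible. Since $NK\ne K$, we have $c'\ne\infty$. Hence $\psi(c+N)=(c'+N)\psi$, and comparing eigenvalues gives $c=c'$.

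*The objects are indecomposable.* Let $c=c'$ and $f^2=f$. Then $\psi$ is an idempotent which commutes with $N$, so it is 0 or 1. Replacing $f$ by $1-f$ if necessary, assume $\psi=0$. Then $f'$ strictly lowers degrees and is nilpotent. On $TV=TV'$ the idempotent $f$ agrees with $f'$, so it vanishes there. Thus $Tf=0$, and Lemma 3.1 yields $f=0$. ∎

### (4.4) Proof of Theorem 1.1(b).

Let $p,r\ge2$ be rational with $q=p+r\le n-2$. By duality we may assume $p\ge r$. Since $\mathcal S(n-1)\subseteq\mathcal S(n)$, we may take $n$ minimal. Then $n\ge6$ and $n-3<q\le n-2$. Put
$$m=\frac{n-2-q}{n-3}\,b,\qquad\ell=\frac{b-m}3,\qquad s=pb-6\ell .$$
These are integers for all multiples $b$ of a suitable $a\ge1$. With $u=pb$, $w=rb$ and $v=qb$, the three formulas of Proposition 4.1 hold. It remains to check its hypotheses.

If $n=6$, then $p=r=2$, so $m=s=0$ and $\ell=b/3$.

If $n\ge7$, then $0\le m<b/4$, so $0\le m<\ell$. From $w\ge2b\ge6\ell+m$ we get
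$$s=v-w-6\ell\le(3n-18)\ell .$$
From $u\ge w$ we get $2u\ge v\ge15\ell+m\ge14\ell+2m$, that is, $s\ge\ell+m$. ∎

# Third part: The case $n=6$.

## 5. Twelve lines from nine squares.

### (5.1) The classification. (A report).

The following facts are from [RS1, Sections 1, 2 and 5]. For tubular algebras, see [R, 5.2].

Let $\Theta$ be given by the quiver with arrows $6\to5\to\dots\to0$, $\ 4'\to3'\to2'$, and $i'\to i$ for $i=2,3,4$. The two squares commute and the path from 6 to 0 is zero. The algebra $\Theta$ is tubular, with Euler form
$$\chi(z)=\sum_i z_i^2-\sum_{i\to j}z_iz_j+z_2z_{3'}+z_3z_{4'}+z_0z_6 .$$
Its radical is generated by $h_0=(1,2,3,3,2,1,0;\,2,1,0)$ and $h_\infty=(0,1,2,3,3,2,1;\,2,2,1)$. The associated linear forms are
$$\begin{aligned}\iota_0(z)&=-z_0-z_1-z_2+z_4+z_5+z_{2'}+z_{3'},\\ \iota_\infty(z)&=-z_1-z_2-z_3+z_5+z_6+z_{3'}+z_{4'}.\end{aligned}$$

**(F1)** The dimension vector of an indecomposable $\Theta$-module has $\chi=0$ or $\chi=1$. Each connected positive vector with $\chi=1$ belongs to exactly one indecomposable.

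**(F2)** An indecomposable is preprojective if $\iota_0<0$, and preinjective if $\iota_\infty>0$. Otherwise it lies in the tubular family $\mathcal T_\gamma$ with $\gamma=-\iota_0/\iota_\infty\in[0,\infty]$. In the order preprojective, increasing $\gamma$, preinjective, there are no non-zero maps backwards. There are none between different tubes of one family.

**(F3)** Let $\mathcal D$ consist of the indecomposables in the stable tubes of $\mathcal T_0$ and in all $\mathcal T_\gamma$ with $0<\gamma<\infty$. For $M\in\mathcal D$, the maps $M_{i'}\to M_i$ are injective. The assignment
$$\pi M=\bigl(M_0\oplus M_1\oplus M_{2'}\oplus M_{3'}\oplus M_{4'},\ \ M_0\oplus\dots\oplus M_6\bigr)$$
gives a bijection, on isomorphism classes, from $\mathcal D$ onto the indecomposables of $\mathcal S(6)$ outside one Auslander–Reiten component $\mathcal P$.

**(F4)** The component $\mathcal P$ consists of $(0,[6])$, $([6],[6])$ and objects $Z(i,j)=Z(i+6,j+6)$ for integers $i\le j$. For $i<j$ there is an Auslander–Reiten sequence
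$$0\to Z(i,j)\to Z(i,j+1)\oplus Z(i+1,j)\to Z(i+1,j+1)\to0 .$$
The invariants $(u,w,b)$ of $Z(j,j)$ and $Z(j,j+1)$ are those in the first two rows of the following table. In particular, $Z(3,3)=([1],[1])$ and $Z(4,4)=(0,[1])$. The last two rows define vectors for use in (5.3), with indices read modulo 6.

| $j$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $Z(j,j)$ | (0,5,1) | (1,5,1) | (1,0,1) | (0,1,1) | (5,1,1) | (5,0,1) |
| $Z(j,j+1)$ | (1,4,1) | (2,5,2) | (1,1,1) | (5,2,2) | (4,1,1) | (5,5,2) |
| $\alpha_j$ | (−1,2,−1) | (0,1,−1) | (−1,−1,2) | (−1,0,1) | (2,−1,−1) | (1,−1,0) |
| $\beta_j$ | (1,−1,0) | (1,−2,1) | (0,1,−1) | (1,1,−2) | (−1,0,1) | (−2,1,1) |

### (5.2) The stable tubes.

Let $M\in\mathcal D$ have dimension vector $z$. We first determine $b(\pi M)$, following the argument of [RS, 11.2].

Let $L$ be the indecomposable module of dimension 2 supported at $2'$ and $2$. By (F2), the simple modules at $4,5,6$ lie in $\mathcal T_\infty$ or are preinjective, those at $0,1$ are preprojective, and $L$ lies in $\mathcal T_0$. The tube of $L$ is not stable, since $\pi L=([1],[1])$ belongs to $\mathcal P$.

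So there are no non-zero maps from the first three modules to $M$, nor from $M$ to the last three. This means that $M_d\to M_{d-1}$ is injective for $d\ge4$ and surjective for $d\le3$. Hence all entries of $z$ are at most $z_3$, and $\pi M$ has
$$b=z_3,\qquad v=z_0+\dots+z_6,\qquad u=z_0+z_1+z_{2'}+z_{3'}+z_{4'} .$$
We use these formulas to define $u,w,\omega,b,\xi$ for all $z\in\mathbb Z^{10}$.

Now introduce nine linear forms $t_j$. To them we attach the nine lattice points $\mathbf a_j$ on the boundary of a triangle with side 3.

| $j$ | $t_j$ | $\mathbf a_j$ |
|---|---|---|
| 1 | $z_0+z_6$ | (0,0,3) |
| 2 | $z_5-z_6$ | (0,1,2) |
| 3 | $z_4-z_5$ | (0,2,1) |
| 4 | $z_3-z_4+z_{4'}$ | (0,3,0) |
| 5 | $z_{3'}-z_{4'}$ | (1,2,0) |
| 6 | $z_3-z_2+z_{2'}-z_{3'}$ | (2,1,0) |
| 7 | $z_3-z_{2'}$ | (3,0,0) |
| 8 | $z_2-z_1$ | (2,0,1) |
| 9 | $z_1-z_0$ | (1,0,2) |

Expanding gives
$$\sum t_j=3b,\qquad\sum t_j^2=2\chi+b^2,\qquad\sum t_j\mathbf a_j=(5b-u,\ 5b-w,\ 5b-\omega).$$
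With $y_j=t_j-b/3$, these identities become
$$\sum y_j=0,\qquad\sum y_j^2=2\chi,\qquad\xi=-\sum y_j\mathbf a_j .\tag{1}$$

If $\chi=0$, then $\xi=0$. Let $\chi=1$.

If $3\mid b$, then $y$ is integral, so it is a difference of two unit vectors. Thus $\xi=\mathbf a_i-\mathbf a_j$.

If $3\nmid b$, then for one choice of sign the numbers $\varepsilon_j=\frac13\pm y_j$ are integers. They satisfy $\sum\varepsilon_j=\sum\varepsilon_j^2=3$, so three of them are 1 and the rest are 0. Thus $\pm\xi$ is the sum of three distinct points $\mathbf a_j$, minus $(3,3,3)$. Its coordinates lie between $-3$ and $4$. The value $4=3+2+2-3$ occurs only for a vertex and its two neighbours, which give a permutation of $(4,-2,-2)$.

In both cases, either all coordinates of $\xi$ lie in $[-3,3]$, whence $\|\xi\|^2\le18$, or else $\pm\xi$ is a permutation of $(4,-2,-2)$. So $\|\xi\|^2\le24$.

### (5.3) The component $\mathcal P$.

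For $(0,[6])$ and $([6],[6])$ we have $\|\xi\|^2=24$.

As noted in [RS, 9.4], the function $b=\dim\operatorname{Hom}((0,[1]),-)$ is additive on every Auslander–Reiten sequence which does not end in $(0,[1])$. So $b$ and $\xi$ are additive on the sequences in (F4). The formula
$$\xi Z(i,j)=\alpha_j-\beta_i$$
holds for $j-i\le1$ by the table, hence always, by induction on $j-i$. All $\alpha_j$ and $\beta_i$ have norm at most $\sqrt6$. Therefore $\|\xi\|^2\le24$ on $\mathcal P$.

Additivity also shows that $bZ(i,j+1)-bZ(i,j)=bZ(j,j+1)-bZ(j,j)$, which is alternately 0 and 1. So $\mathcal P$ contains only finitely many objects with any given value of $b$.

### (5.4) Proof of Theorem 1.3.

The inequality $\|\xi\|^2\le24$ has been established. Since the coordinates of $\xi$ have sum zero, $\|\xi\|^2\ge\frac32\xi_i^2$ for each $i$. This gives (a).

Up to sign and permutation, the non-zero integral vectors with sum zero and $\|\xi\|^2\le24$ are multiples of
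$$(1,-1,0),\qquad(2,-1,-1),\qquad(3,-2,-1).\tag{2}$$
The pr-vector is $(2,2)+(\xi_1,\xi_2)/b$. So only the twelve slopes $\xi_1/\xi_2$ listed in (b) can occur.

*Existence.* Every vector obtained from (2) by a permutation and a choice of sign is a difference $\mathbf a_i-\mathbf a_j$. Setting $z_3=z_6=0$, one can solve for the other entries of $z$ so that $t$ is any prescribed integral vector with sum zero. By (1), our vector is therefore $\xi(z)$ for some $z$ with $\chi(z)=1$.

We have $\iota_0(h_\infty)=6$, $\iota_\infty(h_0)=-6$ and $\iota_0(h_0)=\iota_\infty(h_\infty)=0$. So for all large $a$ and $a'$, the vector $z+ah_0+a'h_\infty$ has positive entries, $\chi=1$ and $\iota_0>0>\iota_\infty$. By (F1)–(F3), it yields an indecomposable object, and different pairs $(a,a')$ yield non-isomorphic objects.

Both $h_0$ and $h_\infty$ have $(u,w,b)=(6,6,3)$. Hence all these objects have the vector $\xi(z)$, and their pr-vector depends only on $a+a'$. This completes (b). It also proves the unboundedness in (d), and gives boundary distances which tend to 2 from below.

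*Finiteness.* There are only finitely many non-central indecomposables with a given value of $b$. Inside $\mathcal P$ this was shown in (5.3). Outside $\mathcal P$ they have $\chi=1$ by (1), so they are determined by their dimension vectors, whose entries are at most $b$.

By (a), the boundary distance is at least $2-4/b$. So for each $d<2$, only finitely many indecomposables have boundary distance at most $d$. This proves (c) and the finiteness in (d).

Finally, Theorem 1.1(b) provides $\max(\aleph_0,|k|)$ central indecomposables. There cannot be more, since every object is given by finitely many matrices over $k$. ∎

## Essential references (for proofs).

[R] C. M. Ringel, *Tame Algebras and Integral Quadratic Forms*, Lecture Notes in Math. **1099**, Springer, 1984.

[RS1] C. M. Ringel, M. Schmidmeier, *Invariant subspaces of nilpotent linear operators. I*, J. reine angew. Math. **614** (2008), 1–52.

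## Additional references (origin of the results and ideas).

[B] G. Birkhoff, *Subgroups of abelian groups*, Proc. London Math. Soc. (2) **38** (1934), 385–401.

[CS] J. H. Conway, N. J. A. Sloane, *Sphere Packings, Lattices and Groups*, 3rd ed., Springer, 1999.

[D] P. Deligne, *La conjecture de Weil. II*, Publ. Math. IHÉS **52** (1980), 137–252.

[K] I. Kaplansky, *Infinite Abelian Groups*, Ann Arbor, 1954.

[RS] C. M. Ringel, M. Schmidmeier, *Invariant subspaces of nilpotent operators. Level, mean, and colevel: The triangle $\mathbb T(n)$*, arXiv:2405.18592.

[S] K. Schlegel, *A solution to the Birkhoff problem*, arXiv:2611.20099.
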